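\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\Om}{\Omega}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Leb}{\mathcal{L}^n}
\newcommand{\lma}{\lambda_{MA}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Convergence of Monge-Amp\`ere Inverse Iteration]{A Short Proof of the Convergence of Inverse Iteration for the Monge-Amp\`ere Eigenvalue Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Abedin and Kitagawa that, on any bounded, convex domain $\Om\subset\Rn$, the iteration
$$\begin{cases}
\det D^2u_{k+1}=R(u_k)|u_k|^n & \quad\text{in } \Om,\\
u_{k+1}=0 & \quad\text{on } \partial\Om,
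\end{cases}$$
where $R$ is the Rayleigh quotient, converges uniformly to a Monge-Amp\`ere eigenfunction, and that $R(u_k)$ converges to the eigenvalue. The proof estimates the error directly: after a rescaling, neither the positive nor the negative part of the error can grow, and at each step one of them shrinks by a fixed factor. No subsequences, continuity of the energy, regularity of the iterates, or integration by parts are involved. The argument covers all convex initial data with finite, non-zero Rayleigh quotient, and it gives geometric convergence with a ratio depending only on $n$.
\end{abstract}

\maketitle

\section{Introduction and Main Result}\label{sec:intro}

Throughout this note, $\Om$ is a bounded, convex domain in $\Rn$. A Monge-Amp\`ere eigenfunction of $\Om$ is a non-zero convex function $u\in C(\overline{\Om})$ that solves, for some $\lambda>0$,
\begin{equation}\label{evp}
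\begin{cases}
\det D^2u=\lambda(-u)^n & \quad\text{in } \Om,\\
u=0 & \quad\text{on } \partial\Om.
\end{cases}
\end{equation}
Write $\K$ for the set of non-zero convex functions in $C(\overline{\Om})$ that vanish on $\partial\Om$. For a non-zero convex function $u\in L^{n+1}(\Om)$ with Monge-Amp\`ere measure $Mu$, the Rayleigh quotient is
$$R(u):=\frac{\int_\Om |u|\,dMu}{\int_\Om |u|^{n+1}}.$$
It does not change when $u$ is multiplied by a positive constant. On smooth, uniformly convex domains, Lions \cite{Lions85} solved \eqref{evp} and Tso \cite{Tso90} identified the eigenvalue as the infimum of $R$. The general case is due to Le \cite[Theorem 1.1]{Le18}.

\begin{Theorem}[Le '18]\label{Le}
The number $\lma:=\inf_{\K}R$ is positive, and \eqref{evp} has a solution in $\K\cap C^\infty(\Om)$ with $\lambda=\lma$. Every eigenfunction is a positive multiple of this solution.
\end{Theorem}

We denote by $\hat u$ the eigenfunction with $\|\hat u\|_{L^\infty(\Om)}=1$. To compute the pair $(\hat u,\lma)$, Abedin and Kitagawa \cite{AK20} introduced the scheme
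\begin{equation}\label{iteration}
\begin{cases}
\det D^2u_{k+1}=R(u_k)|u_k|^n & \quad\text{in } \Om,\\
u_{k+1}=0 & \quad\text{on } \partial\Om,
\end{cases}
\end{equation}
understood in the Aleksandrov sense. Put $\hat u_k:=u_k/\|u_k\|_{L^\infty(\Om)}$, so that $R(\hat u_k)=R(u_k)$, and let $\Leb$ be Lebesgue measure. Their result \cite[Theorem 1.4]{AK20} is the following.

\begin{Theorem}[Abedin--Kitagawa '20]\label{AK}
Assume that $u_0\in C(\overline{\Om})$ is convex, $u_0\le0$ on $\partial\Om$, $R(u_0)<\infty$, and $Mu_0\ge\Leb$. Then, uniformly on $\overline{\Om}$, $u_k$ tends to an eigenfunction and $\hat u_k$ tends to $\hat u$. Moreover, $R(u_k)=R(\hat u_k)\to\lma$.
\end{Theorem}

The proof in \cite{AK20} combines a monotonicity formula with a barrier, uniform H\"older estimates, and a continuity lemma for the energy $\int_\Om|u|\,dMu$. Limits are taken along a subsequence and its shift, and are identified through the equality case of H\"older's inequality and the uniqueness of eigenfunctions. Le \cite{Le20} weakened the hypotheses to $0<R(u_0)<\infty$ and dispensed with the continuity lemma. He retains the passage to subsequences, and adds a second monotonicity formula that rests on Caffarelli's regularity theory and a nonlinear integration by parts. Lu and Zeriahi \cite{LZ25} treat much more general measures on the right-hand side, without assuming that an eigenfunction exists, by means of the energy inequalities of pluripotential theory. Real-variable counterparts of their methods are developed in \cite{Le26}.

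Our purpose is to prove Theorem \ref{AK} by a direct estimate of the error. With no additional work, the estimate reaches the initial data of \cite{Le20} and supplies a rate.

\begin{Theorem}\label{MainTheorem}
Let $u_0\in L^{n+1}(\Om)$ be a non-zero convex function with $0<R(u_0)<\infty$, and define $u_k$ by \eqref{iteration}. There are an eigenfunction $u_\infty\in\K$ and constants $\rho=\rho(n)\in(0,1)$ and $C=C(n,\Om,u_0)$ such that
$$\|u_k-u_\infty\|_{L^\infty(\Om)}+\|\hat u_k-\hat u\|_{L^\infty(\Om)}+|R(u_k)-\lma|\le C\rho^k\quad\text{for all } k\ge1.$$
\end{Theorem}

This contains Theorem \ref{AK}. Under the hypotheses of that theorem, $u_0\le0$ by convexity, so $|u_0|=-u_0$ and our definitions agree with those of \cite{AK20}. The condition $Mu_0\ge\Leb$ gives $u_0\not\equiv0$ and $\int_\Om|u_0|\,dMu_0\ge\int_\Om|u_0|>0$.

The idea of the proof is as follows. Replacing $R(u_k)$ by $\lma$ in \eqref{iteration} only rescales the iterates, and turns the scheme into the iteration of a single operator $T$ on non-negative functions. Minkowski's determinant inequality makes $T$ subadditive, so the positive and negative parts of the error can be followed separately. Neither grows in $L^{n+1}$. One of the two vanishes on half of $\Om$, and that one must shrink, because $T$ produces concave functions and a concave function has a definite share of its mass on every half of $\Om$.

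Several ingredients come from earlier work. The normalization by the true eigenvalue was used by Hynd and Lindgren \cite{HL16} for the $p$-Laplacian. Lemma \ref{operator}(ii) is the monotonicity formula \cite[Lemma 3.1]{AK20} in this normalization; we reprove it in one line. Lemma \ref{operator}(i) is close in spirit to the ``partial sublinearization'' of Lu and Zeriahi \cite{LZ25}, who apply a Minkowski-type inequality to the envelope of a difference to prove uniqueness of eigenfunctions. Splitting the error by sign is a classical device of linear Perron--Frobenius theory. What we add is the strict contraction of Lemma \ref{operator}(iii) and its use in Proposition \ref{convergence}. We are not aware of an earlier geometric rate for \eqref{iteration}; the estimate in \cite{Le20} bounds the error in the eigenvalue by the error in the eigenfunction. Our value of $\rho$ is explicit, but we make no attempt to optimize it.

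Like \cite{AK20} and \cite{Le20}, we take from Theorem \ref{Le} the existence of an eigenfunction with eigenvalue $\inf_\K R$. The uniqueness assertion is not needed in the proof: uniqueness for $\lambda=\lma$ follows from Proposition \ref{convergence}.

Section \ref{sec:prelim} collects the classical facts that we use, and Section \ref{sec:mainthm} contains the proof of Theorem \ref{MainTheorem}.

\section{Background on the Monge-Amp\`ere Equation}\label{sec:prelim}

For a convex function $u$ on $\Om$, the Monge-Amp\`ere measure of a Borel set $E\subset\Om$ is $Mu(E):=\Leb(\partial u(E))$, where $\partial u$ is the subdifferential. In particular, $M(tu)=t^nMu$ for $t\ge0$. An Aleksandrov solution of $\det D^2u=g$ is a convex function with $Mu=g\Leb$.

\begin{Theorem}[{Dirichlet Problem; \cite[Theorem 1]{Hartenstine06}}]\label{dirichlet}
For each finite Borel measure $\nu\ge0$ on $\Om$, exactly one convex function $u\in C(\overline{\Om})$ satisfies $Mu=\nu$ in $\Om$ and $u=0$ on $\partial\Om$.
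\end{Theorem}

\begin{Lemma}[{Comparison Principle; \cite[Theorem 1.4.6]{GutierrezBook}}]\label{comparison}
If two convex functions $u,v\in C(\overline{\Om})$ vanish on $\partial\Om$ and $Mu\le Mv$, then $u\ge v$.
\end{Lemma}

The next lemma is also known; see \cite[Section 1]{Le26} for a version with general measures.

\begin{Lemma}[Minkowski Inequality]\label{minkowski}
If $u,v$ are convex, $Mu=g^n\Leb$ and $Mv=h^n\Leb$ with $g,h\ge0$, then $M(u+v)\ge(g+h)^n\Leb$.
\end{Lemma}

\begin{proof}
A convex function $z$ is twice differentiable almost everywhere, and the absolutely continuous part of $Mz$ has density $\det D^2z$; see \cite[Section 4]{McCann97} or \cite[Section 2]{TW08}. Apply this to $u$, $v$ and $u+v$, and use Minkowski's inequality $\det(A+B)^{1/n}\ge(\det A)^{1/n}+(\det B)^{1/n}$ for positive semidefinite matrices.
\end{proof}

From now on we write $|E|:=\Leb(E)$, $f_+:=\max\{f,0\}$, and
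$$\|f\|:=\Big(\frac1{|\Om|}\int_\Om|f|^{n+1}\Big)^{\frac1{n+1}},\qquad \|f\|_\infty:=\sup_\Om|f|.$$
Our last preliminary is an elementary property of concave functions.

\begin{Lemma}\label{half}
Let $\phi\in C(\overline{\Om})$ be concave and non-negative, and let $F\subset\Om$ be measurable with $|F|\ge\frac12|\Om|$. Then $\|\phi\|_\infty\le8n\|\phi\one_F\|$.
\end{Lemma}

\begin{proof}
Let $x_0$ be a maximum point of $\phi$ and $s=\frac1{4n}$. By concavity, $\phi\ge s\|\phi\|_\infty$ on $G:=sx_0+(1-s)\Om\subset\Om$. Since $|G|=(1-s)^n|\Om|\ge\frac34|\Om|$, we have $|F\cap G|\ge\frac14|\Om|$. Hence $\|\phi\one_F\|\ge4^{-\frac1{n+1}}s\|\phi\|_\infty\ge\frac s2\|\phi\|_\infty$.
\end{proof}

\section{Proof of Theorem \ref{MainTheorem}}\label{sec:mainthm}

Write $\lambda=\lma$. For a non-negative $f\in L^{n+1}(\Om)$, Theorem \ref{dirichlet} defines a concave function $Tf\ge0$ in $C(\overline{\Om})$ by
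$$M(-Tf)=\lambda f^n\Leb\quad\text{in }\Om,\qquad Tf=0\quad\text{on }\partial\Om.$$
We have $T(tf)=t\,Tf$ for $t\ge0$, and $Tf\equiv0$ only if $\|f\|=0$. The function $w:=-\hat u/\|\hat u\|$ satisfies $Tw=w$ and $\|w\|=1$, and it is positive in $\Om$ by concavity. Set
$$\delta:=(8n)^{-n-1},\qquad \theta:=(1-\delta)^{\frac1{n(n+1)}},\qquad \rho:=\sqrt\theta\in(0,1).$$

\begin{Lemma}\label{operator}
Let $f,g\in L^{n+1}(\Om)$ be non-negative.
\begin{itemize}
\item[(i)] $(Tf-Tg)_+\le T\big((f-g)_+\big)$.
\item[(ii)] $\|Tf\|\le\|f\|$. More precisely, if $\|f\|>0$, then $\lambda\le R(-Tf)\le\lambda\|f\|^n/\|Tf\|^n$.
\item[(iii)] If $f$ vanishes on a set of measure at least $\frac12|\Om|$, then $\|Tf\|\le\theta\|f\|$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $h=(f-g)_+$. By Lemma \ref{minkowski},
$$M(-Tg-Th)\ge\lambda(g+h)^n\Leb\ge\lambda f^n\Leb=M(-Tf).$$
Lemma \ref{comparison} gives $Tf\le Tg+Th$, and (i) follows because $Th\ge0$.

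For (ii) and (iii) we may assume $\|f\|>0$. Put $\phi=Tf$ and $E=\{f>0\}$. Since $-\phi\in\K$, the definition of $\lambda$ and H\"older's inequality give
\begin{equation}\label{holder}
1\le\frac{R(-\phi)}{\lambda}=\frac{\int_E\phi f^n}{\int_\Om\phi^{n+1}}\le\frac{\|\phi\one_E\|}{\|\phi\|}\cdot\frac{\|f\|^n}{\|\phi\|^n}.
\end{equation}
This proves (ii). In case (iii), Lemma \ref{half} applies to $F=\Om\setminus E$, so
$$\|\phi\one_E\|^{n+1}\le\|\phi\|^{n+1}-\delta\|\phi\|_\infty^{n+1}\le(1-\delta)\|\phi\|^{n+1}.$$
Thus $\|\phi\one_E\|\le\theta^n\|\phi\|$, and \eqref{holder} yields (iii).
\end{proof}

These three properties force the iterates of $T$ to converge.

\begin{Proposition}\label{convergence}
Let $f_0\in L^{n+1}(\Om)$ be non-negative with $a:=\|f_0\|>0$, and let $f_k:=T^kf_0$. Then $\|f_k\|$ decreases to a limit $c>0$, and for all $k\ge0$,
$$\|f_k-cw\|\le3a\rho^k,\qquad \|f_{k+1}-cw\|_\infty\le24na\rho^k.$$
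\end{Proposition}

\begin{proof}
By Lemma \ref{operator}(ii), $\|f_k\|$ decreases to some $c\in[0,a]$. For $s\ge0$, let
$$p_k(s):=\|(f_k-sw)_+\|,\qquad q_k(s):=\|(sw-f_k)_+\|.$$
Since $T(sw)=sw$, Lemma \ref{operator}(i) gives
\begin{equation}\label{parts}
(f_{k+1}-sw)_+\le T\big((f_k-sw)_+\big),\qquad (sw-f_{k+1})_+\le T\big((sw-f_k)_+\big).
\end{equation}
By Lemma \ref{operator}(ii), both $p_k(s)$ and $q_k(s)$ are non-increasing in $k$. One of the functions $(f_k-sw)_+$ and $(sw-f_k)_+$ vanishes on at least half of $\Om$, so by Lemma \ref{operator}(iii) the product $p_k(s)q_k(s)$ gains a factor $\theta$ at every step. Therefore
\begin{equation}\label{product}
p_k(s)\,q_k(s)\le\theta^kp_0(s)\,q_0(s)\le\theta^kas.
\end{equation}
On the other hand, for $j\ge k$ the triangle inequality gives $p_k(s)\ge p_j(s)\ge\|f_j\|-s$ and $q_k(s)\ge q_j(s)\ge s-\|f_j\|$. Letting $j\to\infty$, we obtain
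\begin{equation}\label{lower}
p_k(s)\ge c-s,\qquad q_k(s)\ge s-c.
\end{equation}
In particular $c\ge1-q_0(1)>0$, because $(w-f_0)_+\le w$ with strict inequality wherever $f_0>0$.

Now fix $k$ and take $\e=c\rho^k\in(0,c]$. By \eqref{lower}, $q_k(c+\e)\ge\e$ and $p_k(c-\e)\ge\e$. Hence, by \eqref{product},
$$\|f_k-cw\|\le\e+p_k(c+\e)+q_k(c-\e)\le\e+\frac{\theta^ka(c+\e)}{\e}+\frac{\theta^ka(c-\e)}{\e}=(c+2a)\rho^k\le3a\rho^k.$$
Finally, Lemma \ref{half} with $F=\Om$ and Lemma \ref{operator}(ii) give $\|Th\|_\infty\le8n\|h\|$ for all $h\ge0$. So \eqref{parts} with $s=c$ implies $\|f_{k+1}-cw\|_\infty\le8n\|f_k-cw\|$.
\end{proof}

It remains to restore the scale factors.

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
Apply Proposition \ref{convergence} to $f_0=|u_0|$, and define
$$t_0:=1,\qquad t_{k+1}:=t_k\big(R(u_k)/\lambda\big)^{1/n}.$$
If $|u_k|=t_kf_k$ and $0<R(u_k)<\infty$, the right-hand side of \eqref{iteration} is $\lambda(t_{k+1}f_k)^n$. Then $u_{k+1}=-t_{k+1}f_{k+1}$, and $0<R(u_{k+1})<\infty$ by Lemma \ref{operator}(ii). By induction, the scheme is well defined and $u_k=-t_kf_k$ for all $k\ge1$. Lemma \ref{operator}(ii) now reads
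$$1\le\frac{t_{k+1}}{t_k}\le\frac{\|f_{k-1}\|}{\|f_k\|}\quad\text{for } k\ge1.$$
The product of the upper bounds telescopes. Hence $t_1,t_2,\dots$ increase to a finite limit $t>0$, and
$$1\le\Big(\frac{R(u_k)}{\lambda}\Big)^{1/n}=\frac{t_{k+1}}{t_k}\le\frac t{t_k}\le\frac{\|f_{k-1}\|}{c}\le1+\frac{3a}{c}\rho^{k-1}.$$
Thus $R(u_k)-\lambda$ and $t-t_k$ are $O(\rho^k)$, and so is $\|f_k-cw\|_\infty$ by Proposition \ref{convergence}. It follows that $u_k=-t_kf_k$ is within $O(\rho^k)$ of the non-zero eigenfunction $u_\infty:=-tcw$, uniformly on $\overline{\Om}$. Since $\hat u=u_\infty/\|u_\infty\|_\infty$, we also have $\|\hat u_k-\hat u\|_\infty\le2\|u_k-u_\infty\|_\infty/\|u_\infty\|_\infty=O(\rho^k)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK20}
Farhan Abedin and Jun Kitagawa, \emph{Inverse iteration for the Monge-Amp\`ere eigenvalue problem}, Proc. Amer. Math. Soc. \textbf{148} (2020), no.~11, 4875--4886.

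\bibitem{GutierrezBook}
Cristian~E. Guti\'errez, \emph{The Monge-Amp\`ere equation}, second ed., Progress in Nonlinear Differential Equations and their Applications, vol.~89, Birkh\"auser/Springer, 2016.

\bibitem{Hartenstine06}
David Hartenstine, \emph{The Dirichlet problem for the Monge-Amp\`ere equation in convex (but not strictly convex) domains}, Electron. J. Differential Equations (2006), No.~138, 9 pp.

\bibitem{HL16}
Ryan Hynd and Erik Lindgren, \emph{Inverse iteration for $p$-ground states}, Proc. Amer. Math. Soc. \textbf{144} (2016), no.~5, 2121--2131.

\bibitem{Le18}
Nam~Q. Le, \emph{The eigenvalue problem for the Monge-Amp\`ere operator on general bounded convex domains}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{18} (2018), no.~4, 1519--1559.

\bibitem{Le20}
Nam~Q. Le, \emph{Convergence of an iterative scheme for the Monge-Amp\`ere eigenvalue problem with general initial data}, arXiv:2006.06564.

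\bibitem{Le26}
Nam~Q. Le, \emph{A variational approach to degenerate Monge-Amp\`ere equations with mixed measures and monotonicity}, arXiv:2603.19114.

\bibitem{Lions85}
P.-L. Lions, \emph{Two remarks on Monge-Amp\`ere equations}, Ann. Mat. Pura Appl. (4) \textbf{142} (1985), 263--275.

\bibitem{LZ25}
Chinh~H. Lu and Ahmed Zeriahi, \emph{A new approach to the Monge-Amp\`ere eigenvalue problem}, arXiv:2507.18409.

\bibitem{McCann97}
Robert~J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. \textbf{128} (1997), no.~1, 153--179.

\bibitem{TW08}
Neil~S. Trudinger and Xu-Jia Wang, \emph{The Monge-Amp\`ere equation and its geometric applications}, Handbook of Geometric Analysis, vol.~I, International Press, 2008, pp.~467--524.

\bibitem{Tso90}
Kaising Tso, \emph{On a real Monge-Amp\`ere functional}, Invent. Math. \textbf{101} (1990), no.~2, 425--448.

\end{thebibliography}

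\end{document}
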